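\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\s{\mathsf{s}}
\newcommand\SSS{\mathsf{S}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}
\newcommand\w{\mathbf{w}}
\newcommand\dmu{\mathsf{d}^{\mu}}
\newcommand\muone{\mu^{[1]}}
\newcommand\E{\mathcal{E}}

\title{Interacting Brownian motions in infinite dimensions\\
with determinantal equilibrium states:\\
existence and the quasi-Gibbs problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

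\begin{abstract}
Osada asked whether every determinantal random point field (RPF) is a quasi-Gibbs measure, the property through which the associated infinite-particle diffusions have been constructed. We show that the answer is no, and that the diffusions exist nevertheless.

For every Hermitian $C^2$ kernel on $\R^d$ with $0\le K\le1$, the RPF has a locally square integrable logarithmic derivative and a closable Dirichlet form. If there are infinitely many particles and their density grows at most exponentially, the associated infinite-dimensional stochastic differential equation (ISDE) has a weak solution. For real analytic kernels the conditional densities are real analytic, so the RPF is quasi-invariant under compactly supported diffeomorphisms.

We then determine all translation invariant quasi-Gibbs determinantal RPFs with analytic Hermitian kernel. There are none if $d\ge3$, and the only number rigid ones are the linear images of the $\mathrm{Sine}_2$ and Ginibre RPFs.
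\end{abstract}

\section{Introduction}\label{s:1}

Let $K$ be a continuous Hermitian kernel on $\R^d$ whose integral operator satisfies $0\le K\le1$. The determinantal random point field (RPF) with kernel $K$ is the probability measure $\mu$ on configurations in $\R^d$ with correlation functions
\begin{equation}\label{:11}
\rho^n(x_1,\dots,x_n)=\det[K(x_i,x_j)]_{i,j=1}^n
\end{equation}
(see \cite{sos}). A basic family of examples consists of the Fermi seas
\begin{equation}\label{:12}
K_\Omega(x,y)=\frac1{(2\pi)^d}\int_\Omega e^{i\xi\cdot(x-y)}\,d\xi ,\qquad 0<|\Omega|<\infty .
\end{equation}
When $d=1$ and $\Omega$ is an interval, this is a dilation of the $\mathrm{Sine}_2$ RPF. Other examples are the $\mathrm{Airy}_2$ RPF and the Ginibre RPF on $\C=\R^2$. The latter has kernel
\begin{equation}\label{:13}
K_{\mathrm{Gin}}(x,y)=\pi^{-1}e^{x\bar y-|x|^2/2-|y|^2/2}.
\end{equation}
All of these kernels are projections of infinite rank.

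The interacting Brownian motion with equilibrium state $\mu$ is described by the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{:14}
dX^i_t=dB^i_t+\frac12\,\dmu\Big(X^i_t,\sum_{j\ne i}\delta_{X^j_t}\Big)dt\qquad(i\in\mathbb N),
\end{equation}
where $\dmu$ is the logarithmic derivative of $\mu$. For Gibbs measures this is the equation of Lang \cite{lang}. Osada \cite{o.dfa,o.isde,o.rm} reduced the construction of solutions to two properties of $\mu$. The quasi-Gibbs property makes the Dirichlet form closable, and the existence of $\dmu$ provides the drift.

These properties have been verified one class of models at a time. The $\mathrm{Sine}_2$ and Ginibre RPFs are treated in \cite{o.isde,o.rm}, the Airy RPFs in \cite{o.rm2,ot}, and kernels of integrable form in \cite{buf.c,bdo}. There has also been much progress on log and Coulomb gases at general inverse temperature \cite{al,oo.c}. In particular, S.~Osada \cite{so} builds labeled weak solutions from a logarithmic derivative, and applies this to $\mathrm{Airy}_\beta$ for all $\beta>0$. In these models the particles interact through a pair potential.

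Less is known for a general kernel. To our knowledge, closability has been proved only when the spectrum of $K$ stays below $1$ \cite{yoo}, or when there are finitely many particles \cite{o.col,dfpt}. Neither case includes a projection of infinite rank. Osada raised the general question in \cite[Problem 2.10]{o.col}. At the end of Section 2 of \cite{o.rm2} he posed the problem of proving that all determinantal RPFs are quasi-Gibbs.

The present paper answers the second problem negatively, and the first one positively for $C^2$ kernels. Theorem \ref{t:1} constructs the dynamics and solves \eqref{:14} without using any potential. Theorem \ref{t:2} gives the Gibbs-type property that does hold for all analytic kernels. Theorem \ref{t:3} classifies the quasi-Gibbs measures in the translation invariant analytic case. It shows that the two determinantal examples of \cite{o.rm} are the only number rigid ones.

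The main idea is as follows. The density of $\mu$ in a ball is the squared norm of a vector of Slater determinants. Its Fisher information is therefore bounded by a kinetic energy, as in the Hoffmann-Ostenhof inequality \cite{ho}. This energy is \emph{linear} in $K$ and involves no resolvent, so the spectral value $1$ does no harm. The logarithmic derivative is then the limit of an $L^2$-bounded martingale.

Linearity is used a second time for conditional measures. Bufetov, Qiu and Shamov \cite{bqs} discovered that conditioning preserves the kernel on average. Hence every regularity bound that is linear in $K$ survives conditioning. This lets us study the zeros of the conditional densities, and these zeros decide whether a pair potential exists.

The paper is organized as follows. Section \ref{s:2} contains the set-up and the results. Sections \ref{s:3} and \ref{s:4} prove Theorems \ref{t:1} and \ref{t:2}. In Section \ref{s:5} we prove Theorem \ref{t:3} for $d\ge2$ and reduce the case $d=1$ to two steps. These are carried out in Sections \ref{s:6} and \ref{s:7}.

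\section{Set-up and main results}\label{s:2}

Let $\SSS$ be the space of locally finite configurations $\s=\sum_i\delta_{s_i}$ on $\R^d$, with the vague topology. Let $\pi_A(\s)$ be the restriction of $\s$ to $A$. We put $S_r=\{|x|<r\}$, $\pi_r=\pi_{S_r}$ and $\pi_r^c=\pi_{S_r^c}$.

Bold letters denote finite tuples of points, which we also regard as configurations. We write $\#\x$ for the length of $\x$ and $\x\y$ for concatenation. For a kernel $K$ and tuples of equal length, we set
\[
K(\x;\x')=\det[K(x_i,x'_j)].
\]
For a bounded Borel set $A$, let $K_A$ be the operator with kernel $K$ on $L^2(A)$. Let $\Lambda_A$ be the measure on finite tuples that equals $d\x/m!$ on $A^m$.

\medskip\noindent
(H.1) $K$ is Hermitian and of class $C^2$, and $0\le K\le1$ on $L^2(\R^d)$.
\medskip

From now on $\mu$ is given by \eqref{:11}. We denote by $p_r$ the density of $\mu\circ\pi_r^{-1}$ with respect to $\Lambda_{S_r}$. The kinetic energy density is
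\[
\tau(x)=\nabla_x\cdot\nabla_yK(x,y)|_{y=x}.
\]
The reduced Campbell measure $\mu^{[k]}$ on $(\R^d)^k\times\SSS$ is defined by
\[
\int h\,d\mu^{[k]}=\int\sum_{i_1,\dots,i_k\text{ distinct}}
h\Big(s_{i_1},\dots,s_{i_k},\,\s-\sum_{j=1}^k\delta_{s_{i_j}}\Big)\,\mu(d\s).
\]

\begin{dfn}[\cite{o.isde}]\label{d:1}
An $\R^d$-valued function $\dmu$, which is $\muone$-integrable on each $S_r\times\SSS$, is the \emph{logarithmic derivative} of $\mu$ if
\begin{equation}\label{:21}
\int\varphi(x)g(\s)\,\dmu(x,\s)\,d\muone=-\int\nabla\varphi(x)g(\s)\,d\muone
\end{equation}
for all $\varphi\in C_c^\infty(\R^d)$ and all bounded measurable $g$.
\end{dfn}

A function on $\SSS$ is \emph{local} if it depends only on $\pi_r(\s)$ for some $r$. Let
\[
\E(f,f)=\frac12\int\sum_i|\nabla_{s_i}f|^2\,d\mu .
\]
Its domain $\mathcal D_\infty$ consists of the local $f\in L^2(\mu)$ that are smooth in the positions of the particles and satisfy $\E(f,f)<\infty$. To label the particles we use the following condition.

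\medskip\noindent
(H.2) $\int_{\R^d}K(x,x)dx=\infty$, and $\int_{S_r}K(x,x)dx\le e^{cr}$ for some $c$ and all large $r$.

\begin{thm}\label{t:1}
Assume {\rm(H.1)}.

{\rm(1)} The logarithmic derivative exists and is given by
\begin{equation}\label{:22}
\dmu(x,\s)=\lim_{\mathbb N\ni r\to\infty}\nabla_x\log p_r\big(\delta_x+\pi_r(\s)\big).
\end{equation}
The limit holds $\muone$-a.e.\ and in $L^2(S_R\times\SSS,\muone)$ for every $R$. For every measurable $\chi\ge0$,
\begin{equation}\label{:23}
\int\chi(x)\,|\dmu(x,\s)|^2\,d\muone\le4\int\chi(x)\tau(x)\,dx .
\end{equation}

{\rm(2)} The form $(\E,\mathcal D_\infty)$ is closable on $L^2(\mu)$. Its closure is the Dirichlet form of a $\mu$-reversible diffusion on $\SSS$.

{\rm(3)} Assume also {\rm(H.2)}. For $\mu$-a.e.\ $\s$ and every labeling of $\s$, the ISDE \eqref{:14} has a weak solution with this initial value. Its particles never collide, and its unlabeled process is the diffusion in {\rm(2)}.
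\end{thm}

We next turn to conditional measures.

\medskip\noindent
(H.3) $K$ is real analytic on $\R^d\times\R^d$.
\medskip

Following \cite{gp}, we call $\mu$ \emph{number rigid} if $\s(S_r)$ is a.s.\ a function of $\pi_r^c(\s)$ for every $r$. We call $\mu$ \emph{tolerant} if, for every $r$, the conditional law of $\pi_r$ given $\pi_r^c$ is a.s.\ equivalent to $\Lambda_{S_r}$.

\begin{thm}\label{t:2}
Assume {\rm(H.1)} and {\rm(H.3)}.

{\rm(1)} For every $r$ and $\mu$-a.e.\ $\s$, the conditional law of $\pi_r$ given $\pi_r^c(\s)$ has a density $p_{r,\s}$ with respect to $\Lambda_{S_r}$. For each $m$, this density is real analytic in a neighborhood of $\bar S_r^m$.

{\rm(2)} The measure $\mu$ is quasi-invariant under compactly supported $C^1$ diffeomorphisms of $\R^d$. If $\rho^n\not\equiv0$, the reduced Palm measures at $\x$ and $\y$ are equivalent for a.e.\ $\x,\y\in(\R^d)^n$.

{\rm(3)} If $\mu$ is translation invariant, then it is either number rigid or tolerant.
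\end{thm}

\begin{rem}
Results of the type (2) were known for kernels of integrable form on the line \cite{buf.q}, for the Ginibre RPF \cite{gp,os}, and for Hilbert spaces of holomorphic functions \cite{bq.h}. Those proofs rely on the special algebraic structure of the kernel. Theorems \ref{t:1} and \ref{t:2} apply, for instance, to \eqref{:12} for every bounded $\Omega\subset\R^d$, to all Landau levels, and to the Airy kernel at zero or positive temperature.
\end{rem}

For Borel functions $\Phi$ on $\R^d$ and symmetric $\Psi$ on $\R^d\times\R^d$, with values in $\R\cup\{\infty\}$, let
\[
\mathcal H(\x)=\sum_i\Phi(x_i)+\sum_{i<j}\Psi(x_i,x_j).
\]

\begin{dfn}[\cite{o.rm2}]\label{d:2}
An RPF $\mu$ is \emph{quasi-Gibbs} if there are $\Phi$, $\Psi$ and a sequence of integers $r\to\infty$ with the following property. Let $r$ belong to the sequence and let $m\ge1$. For $\mu$-a.e.\ $\s$ with $\s(S_r)=m$, the conditional law of the points in $S_r$, given $\pi_r^c(\s)$ and $m$, has a density $p$ such that
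\begin{equation}\label{:24}
c^{-1}e^{-\mathcal H}\le p\le c\,e^{-\mathcal H}\quad\text{a.e.\ on }S_r^m .
\end{equation}
Here $c$ is a positive constant depending on $r$, $m$ and $\pi_r^c(\s)$.
\end{dfn}

\begin{rem}
In \cite[Definition 2.1]{o.rm2}, $\mu$ is first restricted to Borel sets $\SSS^m_{r,k}$ that exhaust $\{\s(S_r)=m\}$ up to a null set. This makes no difference. Indeed, fix $\pi_r^c(\s)$. For all large $k$, the restricted density is positive exactly where $e^{-\mathcal H}$ is, up to null sets. This set does not depend on $k$, so the restriction removes nothing. The definition in \cite{o.rm} allows more general approximating measures, and we do not treat that wider notion.
\end{rem}

\begin{thm}\label{t:3}
Assume {\rm(H.1)} and {\rm(H.3)}. Suppose that $K\ne0$ and that $\mu$ is translation invariant. Then $\mu$ is quasi-Gibbs if and only if one of the following holds.
\begin{enumerate}
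\item[\rm(a)] $d=1$ and $\mu$ is not number rigid.
\item[\rm(b)] $d=1$ and $\mu$ is a dilation of the $\mathrm{Sine}_2$ RPF.
\item[\rm(c)] $d=2$ and $\mu$ is a linear image of the RPF with kernel $\theta K_{\mathrm{Gin}}$, where $0<\theta\le1$.
\end{enumerate}
In each case one can take $\Phi=0$ and $\Psi(x,y)=-2\log|x-y|$.
\end{thm}

\begin{rem}
(1) The kernel of a number rigid determinantal RPF is a projection \cite{gk}. So the only number rigid RPFs in this list are the linear images of $\mathrm{Sine}_2$ and Ginibre.

(2) For $d\ge2$, no bounded Fermi sea \eqref{:12} is quasi-Gibbs. For $d=1$, let $\Omega$ be a finite union of at least two disjoint compact intervals of positive length. The variance of $\sum_i\varphi(s_i)$ is then at most $c\int|\xi||\hat\varphi(\xi)|^2d\xi$, so $\mu$ is number rigid by the argument of \cite{gh}. Hence $\mu$ is not quasi-Gibbs. Theorem \ref{t:1} solves the ISDE in all these cases.
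\end{rem}

We do not prove uniqueness for \eqref{:14}. We also do not treat kernels that are merely continuous, or non-Hermitian kernels such as the tacnode kernel.

\section{Proof of Theorem \ref{t:1}}\label{s:3}

Below, $c$ denotes a positive constant that may change from line to line. Since $K$ is a positive definite kernel of class $C^2$, there is a $C^1$ map $x\mapsto k_x$ into a complex Hilbert space such that
\begin{equation}\label{:31}
K(x,y)=\langle k_x,k_y\rangle,\qquad\tau(x)=\|\nabla k_x\|^2 .
\end{equation}
Inner products are linear in the first argument. For $x\in S_r$ we put
\[
\mathsf d_r(x,\s)=\nabla_x\log p_r(\delta_x+\pi_r(\s)).
\]

\begin{lem}\label{l:31}
The density $p_r$ is of class $C^1$ on each $S_r^m$. For $\chi\ge0$ supported in $S_r$,
\begin{equation}\label{:32}
\int\chi\,|\mathsf d_r|^2\,d\muone\le4\int\chi\tau\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_i\in(0,1]$ be the nonzero eigenvalues of $K_{S_r}$, with orthonormal eigenfunctions $f_i$. By Mercer's theorem we may take $k_x=(\sqrt{\lambda_i}f_i(x))_i$ on $S_r$. For a finite index set $I$ put
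\[
P(I)=\prod_{i\in I}\lambda_i\prod_{i\notin I}(1-\lambda_i),\qquad
F_I(\x)=\det[f_i(x_j)]_{i\in I,\,j\le\#I}.
\]
By \cite[Theorem 7]{hkpv}, $\mu\circ\pi_r^{-1}$ is the mixture, with weights $P(I)$, of the RPFs with densities $|F_I|^2$. Hence on $S_r^m$,
\[
p_r=\|\Theta\|^2,\qquad\Theta=(P(I)^{1/2}F_I)_{\#I=m}.
\]
Since $P(I)\le\prod_{i\in I}\lambda_i$, the vector $\Theta(\x)$ is the image of $k_{x_1}\wedge\dots\wedge k_{x_m}$ under a fixed contraction. So $\Theta$ and $p_r$ are $C^1$, and
\[
|\nabla_{x_1}p_r|^2\le4p_r\|\nabla_{x_1}\Theta\|^2 .
\]
Expanding $F_I$ along its first column and using orthonormality, we get
\[
\frac1{(m-1)!}\int_{S_r^m}\chi(x_1)|\nabla_{x_1}F_I|^2d\x=\sum_{i\in I}\int\chi|\nabla f_i|^2dx .
\]
Under $\muone$, the pair $(x,\pi_r(\s))$ with $x\in S_r$ has distribution $p_r(x\w)\,dx\,\Lambda_{S_r}(d\w)$. The left side of \eqref{:32} is therefore at most
\[
4\sum_IP(I)\sum_{i\in I}\int\chi|\nabla f_i|^2dx
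=4\int\chi\sum_i\lambda_i|\nabla f_i|^2dx=4\int\chi\tau\,dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1} {\rm(1)}]
Let $R\le r$. Let $\varphi\in C_c^\infty(S_R)$, and let $g$ be bounded and $\sigma[\pi_r]$-measurable. Since $p_r\ge0$, its gradient vanishes wherever $p_r$ does. Integration by parts in $x$ thus gives \eqref{:21} with $\mathsf d_r$ in place of $\dmu$. The same holds with $\mathsf d_{r'}$ for every $r'\ge r$.

It follows that $(\mathsf d_r)_{r\ge R}$ is a martingale on the finite measure space $(S_R\times\SSS,\muone)$, for the filtration $\mathcal B(S_R)\otimes\sigma[\pi_r]$. By Lemma \ref{l:31} it is bounded in $L^2$, so it converges a.e.\ and in $L^2$. The limit satisfies \eqref{:21} for local $g$, and then for all bounded $g$ by the monotone class theorem. Fatou's lemma gives \eqref{:23}.
\end{proof}

For $k\ge1$, let $\E^{[k]}$ be the analogue of $\E$ on $L^2(\mu^{[k]})$, in which the $k$ labeled coordinates are also differentiated. Its domain consists of the sums of products of a $C_c^\infty$ function and a local smooth function that have finite norm and energy.

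\begin{lem}\label{l:32}
The forms $\E$ and $\E^{[k]}$, $k\ge1$, are closable.
\end{lem}

\begin{proof}
Let $f_n\in\mathcal D_\infty$ be $\E$-Cauchy with $f_n\to0$ in $L^2(\mu)$. Put $F_n(x,\s)=f_n(\delta_x+\s)$. Then $2\E(f_n,f_n)=\int|\nabla_xF_n|^2d\muone$, and $\nabla_xF_n$ has a limit $G$ in $L^2(\muone)$. We must show that $G=0$.

Take $\varphi\in C_c^\infty(S_R)$ and a bounded local $g$ that vanishes unless $\s(S_R)\le m$. We have
\[
\int_{S_R\times\{\s(S_R)\le m\}}F_n^2\,d\muone\le(m+1)\|f_n\|_{L^2(\mu)}^2\to0 .
\]
Integrate by parts against $p_r$, with $r$ so large that $f_n$ and $g$ depend only on $\pi_r$. By the martingale property we may then replace $\mathsf d_r$ by $\dmu$. This gives
\[
\int\varphi g\,\nabla_xF_n\,d\muone=-\int gF_n(\nabla\varphi+\varphi\,\dmu)\,d\muone\to0 .
\]
The products $\varphi g$ are total in $L^2(\muone)$, so $G=0$.

The logarithmic derivative of $\mu^{[k]}$ in $x_i$ is $\dmu(x_i,\s+\sum_{j\ne i}\delta_{x_j})$. It is square integrable on $S_R^k\times\{\s(S_R)\le m\}$. So the same proof applies to $\E^{[k]}$, using $\mu^{[k]}$ for the labeled derivatives and $\mu^{[k+1]}$ for the others.
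\end{proof}

\begin{lem}\label{l:33}
The set of configurations with a multiple point has capacity zero. Under {\rm(H.2)}, so does the set of finite configurations.
\end{lem}

\begin{proof}
By \eqref{:31}, on bounded sets we have $\rho^2(x,y)=\|k_x\wedge k_y\|^2\le c|x-y|^2$ and $\rho^3(x,y,z)\le c\rho^2(x,y)$. Take nonnegative $\varphi,\psi\in C_c^\infty(\R^d)$ with $\varphi=1$ on $S_R$ and $\psi(0)=1$. Take a smooth $h$ with $h(0)=0$ and $h=1$ on $[1,\infty)$. The function
\[
u_\epsilon(\s)=h\Big(\sum_{i\ne j}\varphi(s_i)\varphi(s_j)\psi\big((s_i-s_j)/\epsilon\big)\Big)
\]
equals $1$ near every configuration with a multiple point in $S_R$. The bounds on $\rho^2$ and $\rho^3$ give $\E(u_\epsilon,u_\epsilon)+\|u_\epsilon\|_{L^2(\mu)}^2\le c\epsilon^{-2}\epsilon^{d+2}\to0$. This proves the first claim.

Next take smooth cut-off functions $0\le\varphi_R\uparrow1$ with $|\nabla\varphi_R|\le1$. Put $N_R=\sum_i\varphi_R(s_i)^2$. Its mean $m_R$ tends to infinity, and its variance is at most $m_R$. Let $v_R=\tilde h(N_R/m_R)$, where $\tilde h$ is smooth, $\tilde h=1$ on $[0,1/2]$ and $\tilde h=0$ on $[3/4,\infty)$. Then $\E(v_R,v_R)+\|v_R\|_{L^2(\mu)}^2\le c/m_R$. A finite configuration lies in the open set $\{N_R<m_R/2\}$ for all large $R$. This proves the second claim.
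\end{proof}

We now use the following general result of Osada.

\begin{lem}[{\cite[Theorem 1]{o.dfa}, \cite[Theorem 26]{o.isde}}]\label{l:34}
Let $\mu$ be an RPF with locally bounded correlation functions. If $(\E,\mathcal D_\infty)$ is closable, then its closure is the Dirichlet form of a $\mu$-reversible diffusion.

Suppose in addition that $\dmu$ exists and that all the forms $\E^{[k]}$ are closable. Suppose that the two sets in Lemma \ref{l:33} have capacity zero, and that for some $T>0$ and all $R>0$,
\begin{equation}\label{:33}
\liminf_{r\to\infty}\Big(\int_{S_{r+R}}\rho^1dx\Big)\int_{r/\sqrt{(r+R)T}}^\infty e^{-u^2/2}du=0 .
\end{equation}
Then the conclusion of Theorem \ref{t:1} {\rm(3)} holds.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:1} {\rm(2), (3)}]
Condition (H.2) gives \eqref{:33} for small $T$. The other hypotheses of Lemma \ref{l:34} follow from part (1) and Lemmas \ref{l:32} and \ref{l:33}.
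\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:4}

We assume (H.1) and (H.3) from now on. Since $\|\partial^\alpha k_x\|^2=\partial_x^\alpha\partial_y^\alpha K(x,y)|_{y=x}$, the map $k$ is real analytic. Fix $r$. Then $k$ has a bounded holomorphic extension to a bounded convex neighborhood $U\subset\C^d$ of $\bar S_r$. We put $K(z,z')=\langle k_z,k_{z'}\rangle$ for $z,z'\in U\cup\R^d$.

Let $A\subset\R^d$ be a bounded Borel set. Then $\|K_A\|<1$. Indeed, $K_A$ is compact, and $K_Af=f$ together with $\|K\|\le1$ forces $Kf=f$ on $\R^d$. Thus $f$ is analytic and compactly supported, so $f=0$.

The operator $G_A=\int_A\langle\,\cdot\,,k_x\rangle k_x\,dx$ has the same nonzero spectrum as $K_A$. We set $L_A(z,z')=\langle(1-G_A)^{-1}k_z,k_{z'}\rangle$. Fredholm's formula for minors reads
\begin{equation}\label{:41}
J_A(\z;\z'):=\int(-1)^{\#\w}K(\z\w;\z'\w)\,\Lambda_A(d\w)=\det(1-K_A)\,L_A(\z;\z').
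\end{equation}
By inclusion and exclusion, $J_A(\y;\y)$ is the density of $\mu\circ\pi_A^{-1}$ with respect to $\Lambda_A$. For the same reason,
\begin{equation}\label{:42}
\int J_{A'}(\z\w;\z'\w)\,\Lambda_{A'\setminus A}(d\w)=J_A(\z;\z')\qquad(A\subset A').
\end{equation}

The kernels in the next lemma and their martingale property are due to Bufetov, Qiu and Shamov \cite{bqs}. We run their martingale at complex points in order to obtain regularity.

\begin{lem}\label{l:41}
There are positive definite kernels $K_{r,\s}$ on $U$, holomorphic in the first variable and depending only on $\pi_r^c(\s)$, with the following properties. For $\mu$-a.e.\ $\s$, the conditional law of $\pi_r$ given $\pi_r^c(\s)$ is determinantal with kernel $K_{r,\s}$. Moreover,
\begin{align}
&\int K_{r,\s}(x,y)\,\mu(d\s)=K(x,y)\qquad(x,y\in\bar S_r),\label{:43}\\
&\int\|K_{r,\s}(\,\cdot\,;\,\cdot\,)\|_{C^l(\bar S_r^n\times\bar S_r^n)}\,\mu(d\s)<\infty\qquad(n,l\in\mathbb N).\label{:44}
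\end{align}
\end{lem}

\begin{proof}
For an integer $R>r$, let $A=S_R\setminus S_r$ and $\y=\pi_A(\s)$. Project the vectors $(1-G_A)^{-1/2}k_z$ onto the orthogonal complement of those with $z\in\y$. Let $K^R_\s$ be the Gram kernel of the projected vectors. The Schur complement formula and \eqref{:41} give
\begin{equation}\label{:45}
K^R_\s(\z;\z')=J_A(\z\y;\z'\y)/J_A(\y;\y).
\end{equation}
For $\z=\z'\in S_r^n$, this is the conditional $n$-correlation function given $\pi_A$.

The numerator in \eqref{:45} vanishes whenever the denominator does, because $L_A$ is positive definite. So by \eqref{:42}, $K^R_\s(\z;\z')$ is a martingale in $R$ with mean $K(\z;\z')$. It is bounded in $L^1(\mu)$, since
\begin{equation}\label{:46}
2|K^R_\s(\z;\z')|\le K^R_\s(\z;\z)+K^R_\s(\z';\z').
\end{equation}
Hence $K^R_\s(z,z')$ converges a.s.\ on a countable dense subset of $U\times U$. The nonnegative martingale $\int_UK^R_\s(z,z)\,dz$ is a.s.\ bounded, so these kernels form a normal family. They therefore converge locally uniformly to a kernel $K_{r,\s}$.

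By Hadamard's inequality, the conditional densities given $\pi_A$ converge in $L^1(\Lambda_{S_r})$ to
\begin{equation}\label{:47}
p_{r,\s}(\x)=\int(-1)^{\#\w}K_{r,\s}(\x\w;\x\w)\,\Lambda_{S_r}(d\w).
\end{equation}
By martingale convergence this is the conditional density given $\pi_r^c$. Its correlation functions are $K_{r,\s}(\x;\x)$.

Fatou's lemma and \eqref{:46} show that $K_{r,\s}(\z;\z')$ is integrable over $\SSS\times U^n\times U^n$. Cauchy's estimates then give \eqref{:44}. By Fatou's lemma again, $K-\int K_{r,\s}\,d\mu$ is a positive definite kernel on $\bar S_r$. It is continuous by \eqref{:44}. Its diagonal has integral zero, since both terms give the mean of $\s(S_r)$. This proves \eqref{:43}.
\end{proof}

We record three consequences. First, $0\le K_{r,\s}\le1$ on $L^2(S_r)$, as for every Hermitian correlation kernel \cite{sos}.

Second, for every $\x\in\bar S_r^n$,
\begin{equation}\label{:48}
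p_{r,\s}(\x)\le K_{r,\s}(\x;\x),\qquad
\int p_{r,\s}(\x)\,\mu(d\s)=p_r(\x)\ge\det(1-K_{S_r})\,\rho^n(\x).
\end{equation}
The equality holds everywhere because both sides are continuous, by \eqref{:44}. The last inequality follows from \eqref{:41} and $(1-G_{S_r})^{-1}\ge1$.

Third, the construction applies to any ball $B$, and we write $p_{B,\s}$ for the resulting density. If $B\subset B'$ and $\y=\pi_{B'\setminus B}(\s)$, then a.s.
\begin{equation}\label{:49}
p_{B,\s}(\x)=c(\s)\,p_{B',\s}(\x\y)\quad\text{for all tuples $\x$ in $\bar B$},
\end{equation}
where $c(\s)>0$.

\begin{proof}[Proof of Theorem \ref{t:2}]
Part (1) follows from \eqref{:47} and Hadamard's inequality.

Let $I_B(\s)$ be the set of $m\ge0$ such that $p_{B,\s}\not\equiv0$ on $B^m$. For such $m$, analyticity gives $p_{B,\s}>0$ a.e.\ on $B^m$. Thus $\mu$ is equivalent to
\[
1_{\{\#\w\in I_B(\s)\}}\,\Lambda_B(d\w)\;\mu\circ\pi_{B^c}^{-1}(d\s).
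\]
A diffeomorphism supported in $B$ preserves the null sets of this measure. Similarly, by Fubini's theorem, the reduced Palm measure at a.e.\ $\x\in B^n$ is equivalent to the same expression with $\#\w+n$ in place of $\#\w$. This proves (2).

For (3) we may assume $K\ne0$. The conditional number of particles in $B$ is a sum of independent Bernoulli variables \cite{hkpv}. So $I_B(\s)$ is an interval of integers. In \eqref{:49}, the conditional law of $\y$ given the outside of $B'$ is absolutely continuous. Hence analyticity gives, a.s.,
\[
I_B(\s)-\s(B)=\big(I_{B'}(\s)-\s(B')\big)\cap[-\s(B),\infty).
\]
So there is an interval $I_\infty(\s)\subset\Z$, containing $0$, such that for each ball $B$ we have a.s.
\[
I_B(\s)-\s(B)=I_\infty(\s)\cap[-\s(B),\infty).
\]
The function $I_\infty$ is translation invariant. The measure $\mu$ is tail trivial \cite{bqs,ly,oo.t}, and hence ergodic. Therefore $I_\infty$ is a.s.\ constant.

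If $I_\infty=\Z$, then $\mu$ is tolerant. If $I_\infty$ has a largest element $b$, then $\s(B)=\max I_B(\s)-b$, and $\mu$ is number rigid. Suppose finally that $I_\infty$ has a smallest element $-a$. The event $\{\min I_B>0\}=\{\s(B)>a\}$ depends only on the outside of $B$, and it has positive probability for large $B$. On this event $\s(B)=\min I_B(\s)+a$, so $I_B(\s)$ is a single point. Hence $I_\infty=\{0\}$, and $\mu$ is number rigid.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:5}

We begin with a necessary condition that does not require translation invariance.

\begin{prop}\label{p:51}
If $\mu$ is quasi-Gibbs, then
\begin{equation}\label{:51}
k_a\wedge\partial_ek_a\wedge\partial_{e'}k_a=0\qquad\text{for all }a,e,e'\in\R^d .
\end{equation}
\end{prop}

\begin{proof}
We may assume $\rho^2\not\equiv0$. Let $r$ be one of the radii in Definition \ref{d:2}. By \eqref{:48}, the events $\s(S_r)=1$ and $\s(S_r)=2$ have positive probability. So there are nonzero conditional densities $u(x)$ and $v(x,y)$, analytic near $\bar S_r$ and $\bar S_r^2$, that are comparable to $e^{-\mathcal H}$. The function $v$ is nonnegative and vanishes on the diagonal. Hence $v(x,y)\le c|x-y|^2$.

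Since $\mathcal H$ has only one-body and two-body terms, \eqref{:24} gives for a.e.\ $\s$
\[
p_{r,\s}(x_1,x_2,x_3)\prod_iu(x_i)\le c(\s)\prod_{i<j}v(x_i,x_j).
\]
By continuity this holds on all of $S_r^3$. Take $a\in S_r$ with $u(a)>0$, and put $\x_\epsilon=(a,a+\epsilon e,a+\epsilon e')$. Then $p_{r,\s}(\x_\epsilon)=O(\epsilon^6)$ for a.e.\ $\s$.

By antisymmetry, $K_{r,\s}(\x_\epsilon;\x_\epsilon)\le c\,\epsilon^4\|K_{r,\s}(\,\cdot\,;\,\cdot\,)\|_{C^4}$. So \eqref{:44}, \eqref{:48} and dominated convergence yield
\[
\|k_a\wedge\partial_ek_a\wedge\partial_{e'}k_a\|^2=\lim_{\epsilon\to0}\epsilon^{-4}\rho^3(\x_\epsilon)=0 .
\]
By analyticity this extends to all $a$.
\end{proof}

In the rest of the paper, $\mu$ is translation invariant with density $\varrho=K(x,x)>0$. The last part of the next proof is the flat case of Calabi's rigidity argument \cite{cal}.

\begin{lem}\label{l:52}
If $d\ge2$ and \eqref{:51} holds, then $\mu$ is as in Theorem \ref{t:3} {\rm(c)}.
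\end{lem}

\begin{proof}
Let $\psi_x=k_x/\sqrt\varrho$. Let $D_e(x)$ be the component of $\partial_e\psi_x$ orthogonal to $\psi_x$. We have
\[
\rho^2(x,x+\epsilon e)=\varrho^2\epsilon^2\|D_e(x)\|^2+o(\epsilon^2),
\]
so $\|D_e(x)\|$ does not depend on $x$.

Suppose that $D_e=0$ for some $e\ne0$. Then $\psi_{x+te}\in\C\psi_x$, so $|K(x+te,0)|=|K(x,0)|$ for all $x$ and $t$. This contradicts the bound
\begin{equation}\label{:52}
\int|K(x,0)|^2dx\le K(0,0),
\end{equation}
which follows from $K\le1$. Thus the real linear map $e\mapsto D_e(x)$ is injective. By \eqref{:51} its image lies in a complex line. Hence $d=2$.

After a linear change of variables, $\|D_e\|=|e|$. Then $D_{e_2}=\pm iD_{e_1}$ for the standard basis, and the sign is constant by continuity. After a reflection the sign is $+$. This means that $\bar\partial\psi_x\in\C\psi_x$.

It follows that $F(x)=\psi_x/\langle\psi_x,\psi_0\rangle$ is holomorphic near $0\in\C$, and that $\partial\bar\partial\log\|F\|^2=\|D_{e_1}\|^2=1$. The function $\log\langle F(x),F(y)\rangle$ is holomorphic in $(x,\bar y)$ and vanishes if $x=0$ or $y=0$. Its mixed derivative equals $1$ on the diagonal, hence everywhere. So it equals $x\bar y$.

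The correlation functions of $\mu$ therefore agree near the origin with those of $\theta K_{\mathrm{Gin}}$, where $\theta=\pi\varrho$. By analyticity they agree everywhere. Finally, \eqref{:52} gives $\theta\le1$.
\end{proof}

We recall a standard fact about divided differences. Let $\Delta(\x)=\prod_{i<j}(x_i-x_j)$. Let $\gamma$ be a Hilbert space valued map that is analytic near a compact interval, or holomorphic near a closed disc. Put $L(x,y)=\langle\gamma(x),\gamma(y)\rangle$. Then
\begin{equation}\label{:53}
L(\x;\x)/|\Delta(\x)|^2=\|\gamma[x_1]\wedge\gamma[x_1,x_2]\wedge\dots\wedge\gamma[x_1,\dots,x_n]\|^2 .
\end{equation}
The right side is continuous in $\x$. By the Hermite--Genocchi formula it is bounded by $c\|L(\,\cdot\,;\,\cdot\,)\|_{C^l}$ with $l=n^2$. It vanishes exactly when the vectors $\gamma^{(j)}(t)$ are linearly dependent, where $t$ runs over the distinct entries of $\x$ and $0\le j<$ (multiplicity of $t$).

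\begin{lem}\label{l:53}
The RPFs in Theorem \ref{t:3} {\rm(b)} and {\rm(c)} satisfy \eqref{:24} with $e^{-\mathcal H}=|\Delta|^2$.
\end{lem}

\begin{proof}
For the $\mathrm{Sine}_2$ and Ginibre RPFs, the conditional density in $S_r$ is proportional to $|\Delta(\x)|^2\prod_iw_\s(x_i)$, where $w_\s$ is continuous and positive on $\bar S_r$ \cite{buf.c,bq.c}; see also \cite{o.rm}. This proves the claim for these two RPFs.

The RPF with kernel $\theta K_{\mathrm{Gin}}$ arises by keeping each Ginibre point independently with probability $\theta$. Condition on the kept and the erased points outside $S_r$, and on their numbers inside. The density of the kept points inside is then at least
\[
c\,|\Delta(\x)|^2\int|\Delta(\w)|^2\prod_{i,j}|x_i-w_j|^2\,d\w\ge c'|\Delta(\x)|^2 .
\]
Averaging over the extra conditioning gives the lower bound in \eqref{:24}.

For the upper bound, note that $e^{(|x|^2+|y|^2)/2}K_{r,\s}(x,y)$ is holomorphic in $(x,\bar y)\in\C^2$ near $\bar S_r\times\bar S_r$. This property passes from $K$ to \eqref{:45}, and then to the limit. So \eqref{:48} and \eqref{:53} give $p_{r,\s}\le c|\Delta|^2$ on $S_r^m$.

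For linear images we need the same bounds in ellipses. They follow from the bounds in a larger disc by conditioning on the points in between, which a.s.\ lie at positive distance from the ellipse.
\end{proof}

This proves Theorem \ref{t:3} for $d\ge2$. We now take $d=1$.

\begin{lem}\label{l:54}
Without changing $\mu$, we may assume that
\begin{equation}\label{:54}
K(x,y)=\frac1{2\pi}\int\kappa(\xi)e^{i\xi(x-y)}d\xi,\qquad0\le\kappa\le1 .
\end{equation}
Moreover, the continuous extension of $\rho^n/\Delta^2$ is strictly positive on $\R^n$.
\end{lem}

\begin{proof}
Since $\rho^2$ is translation invariant, so is $|K|$. Near the diagonal write $K=|K|e^{i\phi}$, with $\phi$ analytic and antisymmetric. Multiplying $K$ by $e^{-ih(x)+ih(y)}$, where $h'(x)=\partial_1\phi(x,x)$, we may assume that $\nabla\phi=0$ on the diagonal.

Let $T=\phi(x,y)+\phi(y,z)+\phi(z,x)$. Since $\rho^3$ is translation invariant, so is $\cos T$. By continuity, so is $T$. Differentiating in $x$ at $x=z$ shows that $\partial_1\phi(z,y)$ depends only on $z-y$. So $K(x,y)$ depends only on $x-y$ near the diagonal, and by analyticity everywhere. Together with $0\le K\le1$, this gives \eqref{:54}.

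The functions $\xi^je^{it\xi}$ are linearly independent in $L^2(\kappa\,d\xi)$. The last claim therefore follows from \eqref{:53}.
\end{proof}

The case $d=1$ now consists of two steps, which we prove in Sections \ref{s:6} and \ref{s:7}.

\begin{prop}[First step]\label{p:55}
Suppose that $\mu$ is tolerant. Then a.s., for all $r,m\in\mathbb N$, the function $p_{r,\s}/\Delta^2$ extends to a strictly positive continuous function on $\bar S_r^m$.
\end{prop}

\begin{prop}[Second step]\label{p:56}
Suppose that $K=K_\Omega$, that $\mu$ is number rigid, and that $\Omega$ is not a.e.\ equal to an interval. Then, with probability tending to one as $r\to\infty$, $p_{r,\s}$ vanishes at some tuple of $\s(S_r)$ distinct points of $S_r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:3} for $d=1$]
If $\mu$ is not number rigid, it is tolerant by Theorem \ref{t:2} (3). It is then quasi-Gibbs by Proposition \ref{p:55}.

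Let $\mu$ be number rigid. Then $K$ is a projection \cite{gk}, so $K=K_\Omega$ by \eqref{:54}. If $\Omega$ is an interval, Lemma \ref{l:53} applies.

Otherwise, suppose that $\mu$ is quasi-Gibbs, and take a large $r$ from Definition \ref{d:2}. By Proposition \ref{p:56}, there are $m$ and a conditional density on $S_r^m$ that satisfies \eqref{:24} and vanishes at a tuple $\x$ of distinct points. By \eqref{:24} and continuity, a.e.\ $p_{r,\s}$ is bounded on $S_r^m$ by a multiple of this density. So $p_{r,\s}(\x)=0$ a.s., and \eqref{:48} gives $\rho^m(\x)=0$. This contradicts Lemma \ref{l:54}.
\end{proof}

\section{Proof of the first step}\label{s:6}

In this section $\mu$ is tolerant and all radii are integers. Tolerance gives $\det(1-K_{r,\s})=p_{r,\s}(\emptyset)>0$. Applying \eqref{:41} to $K_{r,\s}$, we obtain
\[
p_{r,\s}(\x)=p_{r,\s}(\emptyset)\det\big[\langle\gamma_{r,\s}(x_i),\gamma_{r,\s}(x_j)\rangle\big]
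\]
for a curve $\gamma_{r,\s}$ that is analytic near $\bar S_r$. By tolerance again, this curve spans an infinite-dimensional space.

By \eqref{:53}, $q_{r,\s}=p_{r,\s}/\Delta^2$ extends continuously to each $\bar S_r^m$. We call a tuple $\x$ in $\bar S_r$, possibly with repetitions, \emph{$r$-dependent} if $q_{r,\s}(\x)=0$. We must show that a.s.\ no such tuple exists. Almost surely no particle sits at an integer, so \eqref{:53} and \eqref{:49} give two rules.
\begin{enumerate}
\item[(i)] A tuple in $\bar S_r$ that contains an $r$-dependent tuple is $r$-dependent.
\item[(ii)] Let $r<R$ and $\y=\pi_{S_R\setminus S_r}(\s)$. A tuple $\x$ in $\bar S_r$ is $r$-dependent if and only if $\x\y$ is $R$-dependent.
\end{enumerate}

\begin{lem}\label{l:61}
Almost surely, no tuple is $R$-dependent for all large $R$.
\end{lem}

\begin{proof}
Let $\mathcal Z(\s)\subset\R^n$ be the set of such tuples of length $n$. Let $C\subset\R^n$ be compact. By (i) and (ii), the compact sets $C\cap\{q_{R,\s}=0\}$ decrease for large $R$, and their intersection is $C\cap\mathcal Z(\s)$. Thus $\mathcal Z(\s)$ is closed, and $\{C\cap\mathcal Z\ne\emptyset\}$ is a tail event up to a null set. By tail triviality its probability is $0$ or $1$.

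Suppose that it is $1$ for some $C$. Subdividing $C$ repeatedly, we find a nonrandom $\z$ that lies in $\mathcal Z(\s)$ a.s. Then $q_{R,\s}(\z)=0$ a.s.\ for a fixed large $R$. Divide \eqref{:48} by $\Delta(\x)^2$ and let $\x\to\z$. Dominated convergence applies by \eqref{:44} and \eqref{:53}. It shows that $\rho^n/\Delta^2$ vanishes at $\z$, contrary to Lemma \ref{l:54}.
\end{proof}

\begin{lem}\label{l:62}
Let $\gamma$ be an analytic curve on an open interval whose span is infinite-dimensional. Let $n>3m$. For Lebesgue-a.e.\ $(y_1,\dots,y_n)$ there is no relation
\begin{equation}\label{:61}
\sum_{j=1}^nb_j\gamma(y_j)=\sum_{i=1}^ma_i\gamma^{(l_i)}(x_i)
\end{equation}
with $a_i\in\C$, $b_j\in\C\setminus\{0\}$, integers $l_i\ge0$ and points $x_i$.
\end{lem}

\begin{proof}
The vectors $\gamma(t),\dots,\gamma^{(2n-1)}(t)$ are independent for some $t$. Otherwise $\gamma$ would solve a scalar linear differential equation on a subinterval, and its span would be finite-dimensional.

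By the continuity in \eqref{:53}, the $2n$ vectors $\gamma(y_j),\gamma'(y_j)$ are independent for distinct $y_j$ near $t$. By analyticity they are independent for all $\y$ in an open set $O$ of full measure.

On $O\times(\C\setminus\{0\})^n$, the left side of \eqref{:61} is an immersion, so it is locally bi-Lipschitz. The right side ranges over a set of Hausdorff dimension at most $3m$. Hence the pairs $(\y,\mathbf b)$ with $\y\in O$ that occur in \eqref{:61} form a set of dimension at most $3m<n$. Its projection to $\R^n$ is Lebesgue null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:55}]
Given $\pi_R^c$, the points in $S_R$ have an absolutely continuous law. So a.s., for all $R$ and $m$, every family of more than $3m$ of these points satisfies the conclusion of Lemma \ref{l:62} for $\gamma_{R,\s}$.

Suppose that $\x\in\bar S_r^m$ is $r$-dependent. For each $R>r$, rule (ii) gives a nontrivial relation for $\gamma_{R,\s}$ supported on $\x$ and the particles in $S_R\setminus S_r$. At most $3m$ of these particles have nonzero coefficients. Call them $\y^R$. Then $\x\y^R$ is $R$-dependent. By (i) and (ii), the tuple $\x\,\pi_{R'}(\y^R)$ is $R'$-dependent for $r\le R'\le R$.

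Since $\s$ is locally finite, there is a subsequence of $R$ along which $\pi_{R'}(\y^R)$ is eventually constant for each $R'$. The limit $\y^\infty$ has at most $3m$ points, and $\x\y^\infty$ is $R'$-dependent for all large $R'$. By Lemma \ref{l:61} this has probability zero.
\end{proof}

\section{Proof of the second step}\label{s:7}

We assume the hypotheses of Proposition \ref{p:56}. Put $\ell=2r$ and translate $S_r$ to $B=(0,\ell)$. Given the outside, the number $N=\s(B)$ has variance zero. So $K_{r,\s}$ is the kernel of an orthogonal projection $P$ onto an $N$-dimensional space $V\subset L^2(B)$. For an orthonormal basis $f_1,\dots,f_N$ of $V$,
\[
p_{r,\s}(x_1,\dots,x_N)=|\det[f_i(x_j)]|^2 .
\]
It therefore suffices to find a nonzero $f\in V$ with at least $N$ distinct zeros in $B$.

We will see that $V$ almost contains a sine wave with many more than $N$ zeros. Real zeros of a complex function are not stable under perturbation. To keep enough of them we use the restricted invertibility theorem of Bourgain and Tzafriri, in the form of Spielman and Srivastava.

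\begin{lem}[\cite{ss}]\label{l:71}
Let $v_1,\dots,v_M\in\R^n$ satisfy $\sum_j(v_j\cdot w)^2=|w|^2$ for all $w$. Let $0<\alpha<1$. There is an index set $\mathcal J$ with $\#\mathcal J\ge\lfloor\alpha^2n\rfloor$ such that
\[
\Big|\sum_{j\in\mathcal J}\zeta_jv_j\Big|^2\ge(1-\alpha)^2\frac nM\,|\zeta|^2\qquad\text{for all }\zeta\in\R^{\mathcal J}.
\]
\end{lem}

Translating $\Omega$ does not change $\mu$. We choose two points $a<b$ in the support of $1_\Omega\,d\xi$ as follows.

If $\Omega$ has a center of symmetry, we arrange that $\Omega=-\Omega$. Since $\Omega$ is not an interval, we can take $a=-b$ with
\begin{equation}\label{:71}
2b>|\Omega| .
\end{equation}
If $\Omega$ has no center of symmetry, we take $a$ and $b$ such that
\begin{equation}\label{:72}
|E|>|\Omega|,\qquad\text{where }E=\big(\Omega\cup(a+b-\Omega)\big)\cap(a,b).
\end{equation}
When the support is bounded, its extreme points satisfy \eqref{:72}. When it is unbounded, say above, we choose $a$ with $|\Omega\cap(a,\infty)|>|\Omega|/2$ and then take $b$ large.

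Let $e_\nu(x)=\ell^{-1/2}e^{2\pi i\nu x/\ell}$ on $B$, and let $\Omega'=\Omega\cap(a-1,b+1)$. Let $A$ be the set of $n\in\Z$ such that $\Omega'$ fills more than half of the cell $\frac{2\pi}\ell[n-\frac12,n+\frac12]$. Let $\Omega_\ell$ be the union of these cells. By the Lebesgue density theorem, $1_{\Omega_\ell}\to1_{\Omega'}$ in $L^1$.

Below, constants do not depend on $\ell$, all limits are as $\ell\to\infty$, and $H^l=H^l(B)$ is the Sobolev space.

\begin{lem}\label{l:72}
There are nonrandom error terms $o(\ell)$ such that, with probability tending to one,
\begin{equation}\label{:73}
N\le\frac{|\Omega|\ell}{2\pi}+o(\ell),\qquad\sum_{n\in A}\|(1-P)e_n\|_{H^2}^2\le o(\ell).
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $N$ has mean $|\Omega|\ell/2\pi$ and variance $O(\ell)$.

By \eqref{:43}, the mean of $\|(1-P)e_n\|_{L^2}^2$ is $\int_{\Omega^c}|\hat e_n|^2d\xi$, where $\hat e_n$ is the unitary Fourier transform. Hence
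\[
\int\sum_{n\in A}\|(1-P)e_n\|_{L^2}^2\,d\mu
\le c\,\ell\int_{\Omega_\ell}\int_{\Omega^c}\frac{\ell\,d\xi\,d\eta}{1+\ell^2(\xi-\eta)^2}=o(\ell).
\]
Next,
\[
\sum_{n\in\Z}\|Pe_n\|_{H^3}^2=\sum_{l=0}^3\int_B\partial_x^l\partial_y^lK_{r,\s}(x,y)|_{y=x}\,dx .
\]
This has mean $O(\ell)$ by \eqref{:43} and \eqref{:44}. We also have $\sum_{n\in A}\|e_n\|_{H^3}^2=O(\ell)$. The inequality $\|g\|_{H^2}\le c\|g\|_{L^2}^{1/3}\|g\|_{H^3}^{2/3}$ and H\"older's inequality now show that the sum in \eqref{:73} has mean $o(\ell)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:56}]
We work on the event \eqref{:73}. Every neighborhood of $a$ or $b$ contains at least $c\ell$ of the frequencies $2\pi n/\ell$ with $n\in A$, where $c$ depends on the neighborhood. So there are $n_-,n_+\in A$ with
\begin{equation}\label{:74}
2\pi n_-/\ell\to a,\qquad2\pi n_+/\ell\to b,\qquad\|(1-P)e_{n_\pm}\|_{H^2}\to0 .
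\end{equation}

\emph{The symmetric case.} Here $K$ is real, and so is $P$, by \eqref{:45}. Let $u=\cos(2\pi n_+x/\ell)$. Then $f=Pu$ is real, and $\|f-u\|_{H^2}^2=o(\ell)$. Hence $f$ has the sign of $u$ at all but $o(\ell)$ of the extremal points of $u$. So $f$ has at least $2n_+-o(\ell)$ zeros. This exceeds $N$ by \eqref{:71} and \eqref{:73}.

\smallskip
\emph{The asymmetric case: the linear problem.} Put $\nu_0=(n_++n_-)/2$ and $M=n_+-n_-$. We multiply all functions by $e^{-2\pi i\nu_0x/\ell}$ and conjugate $P$ accordingly. This keeps the zeros, changes Sobolev norms by bounded factors, and turns $e_n$ into $e_{n-\nu_0}$. Let
\[
u(x)=\sin(\pi Mx/\ell),\qquad g_0=Pu-u,\qquad x_j=j\ell/M\quad(0\le j<M).
\]
By \eqref{:74}, $\|g_0\|_{H^2}^2=o(\ell)$ and $M/\ell\to(b-a)/2\pi$. Define the real linear map
\[
Tg=(\operatorname{Im}g(x_j))_{0\le j<M}.
\]

Let $A'=(A-\nu_0)\cap(-M/2,M/2)$. From each pair $\{\nu,-\nu\}$ with $\nu\ne0$ that meets $A'$, choose one element of $A'$. Let $W_0$ be the complex span of the corresponding $e_\nu$. Its real dimension is $|E|\ell/2\pi+o(\ell)$.

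The vectors $(e_\nu(x_j))_j$ with $\nu\in M/2+\Z$ and $|\nu|<M/2$ are mutually orthogonal. Hence for $w\in W_0$ the samples of $w$ and $\bar w$ are orthogonal, and
\begin{equation}\label{:75}
|Tw|^2=\frac M{2\ell}\,\|w\|_{L^2}^2 .
\end{equation}
By the Hilbert--Schmidt bound in \eqref{:73}, $W_0$ has a subspace $W$ of codimension $o(\ell)$ on which
\begin{equation}\label{:76}
\|(1-P)w\|_{H^2}\le o(1)\|w\|_{L^2}.
\end{equation}

By \eqref{:72} we can fix $\alpha<1$ with $\alpha^2|E|>|\Omega|$. By \eqref{:75}, Lemma \ref{l:71} applies to the coordinates of $(2\ell/M)^{1/2}T$ on $W$. After discarding the index $0$, we obtain a set $\mathcal J\subset\{1,\dots,M-1\}$ with
\begin{equation}\label{:77}
\#\mathcal J\ge\frac{\alpha^2|E|\ell}{2\pi}-o(\ell).
\end{equation}
Let $T_{\mathcal J}$ consist of the coordinates of $T$ in $\mathcal J$. The lemma bounds the adjoint of $T_{\mathcal J}|_W$ from below. So there is a real linear map $Q:\R^{\mathcal J}\to W$ with
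\[
T_{\mathcal J}Q\zeta=\zeta,\qquad\|Q\zeta\|_{H^2}\le c|\zeta| .
\]

\smallskip
\emph{The asymmetric case: the zeros.} For $j\in\mathcal J$, let $B_j$ be the closed interval with center $x_j$ and radius $\ell/4M$. Put $\|g\|_j=\|g\|_{C^1(B_j)}$. These intervals are disjoint, so
\begin{equation}\label{:78}
\sum_{j\in\mathcal J}\|g\|_j^2\le c\|g\|_{H^2}^2 .
\end{equation}
Let $\delta>0$ be small. If $\|g\|_j\le2\delta$, then $u+\operatorname{Re}g$ has a unique zero $t_j(g)$ in $B_j$. This zero depends continuously on $g$, and $|t_j(g)-x_j|\le c\|g\|_j$.

Take a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\delta]$ and $\chi=0$ on $[2\delta,\infty)$. Set
\[
R_j(g)=\chi(\|g\|_j)\,\big\{\operatorname{Im}g(t_j(g))-\operatorname{Im}g(x_j)\big\},
\]
with $R_j(g)=0$ if $\|g\|_j>2\delta$. The map $R=(R_j)_{j\in\mathcal J}$ is continuous. Since $|R_j(g)|\le c\delta\|g\|_j$, \eqref{:78} gives $|R(g)|\le c\delta\|g\|_{H^2}$.

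For $\zeta\in\R^{\mathcal J}$ let $g_\zeta=g_0+PQ\zeta$. Then $u+g_\zeta=P(u+Q\zeta)$ belongs to $V$. The equation
\begin{equation}\label{:79}
T_{\mathcal J}g_\zeta+R(g_\zeta)=0
\end{equation}
says that $\zeta$ is a fixed point of
\[
\Gamma(\zeta)=-T_{\mathcal J}g_0+T_{\mathcal J}(1-P)Q\zeta-R(g_\zeta).
\]
By \eqref{:76} and \eqref{:78},
\[
|\Gamma(\zeta)|\le c\|g_0\|_{H^2}+(c\delta+o(1))|\zeta|,
\]
where $c$ does not depend on $\delta$. Fix $\delta<1/4c$. For large $\ell$, the map $\Gamma$ sends the closed ball of radius $2c\|g_0\|_{H^2}$ into itself. Brouwer's theorem gives a solution of \eqref{:79} with $\|g_\zeta\|_{H^2}^2=o(\ell)$.

Let $f=u+g_\zeta\in V$. It is nonzero because $\|u\|_{L^2}^2=\ell/2$. By \eqref{:78}, we have $\|g_\zeta\|_j\le\delta$ for all but $o(\ell)$ indices $j\in\mathcal J$. For these $j$, the real part of $f(t_j(g_\zeta))$ vanishes by the definition of $t_j$, and the imaginary part vanishes by \eqref{:79}. So $f$ has at least $\#\mathcal J-o(\ell)$ distinct zeros. This exceeds $N$ by \eqref{:73}, \eqref{:77} and the choice of $\alpha$.
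\end{proof}

\end{document}
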